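# Brunn–Minkowski Inequalities for 0-1 Tables and Flows in Networks of Large Girth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z(a)$ be the total weight of 0-1 flows with excess vector $a$ in a network with positive edge weights. For a bipartite network, this is the weighted number of 0-1 matrices with given row and column sums. A question of Barvinok asks whether $Z(a)\ge\prod_k Z^{\alpha_k}(a_k)$ for every convex combination $a=\sum_k\alpha_ka_k$. This is known for collinear $a_k$, and in general up to a factor exponential in the number of vertices. We prove that the Bethe approximation of $Z$ satisfies the inequality exactly, in every network. We deduce that $Z$ satisfies it up to the $g$-th root of the known factor, where $g$ is the girth, and up to a subexponential factor in locally tree-like networks. Under a non-degeneracy assumption, no factor is needed once the $a_k$ differ from $a$ at a fraction of order $1/g$ of the vertices.

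## 1. Introduction

**(1.1) Barvinok's question.** For a non-negative matrix $W=(w_{ij})$, let $T(R,C;W)$ be the sum of $\prod w_{ij}^{d_{ij}}$ over all non-negative integer matrices $(d_{ij})$ with row sums $R$ and column sums $C$. Suppose that $(R,C)$ is a convex combination of $(R_1,C_1),\dots,(R_p,C_p)$ with coefficients $\alpha_1,\dots,\alpha_p$. Barvinok [Ba07] proved the inequality
$$T(R,C;W)\ \ge\ \prod_{k=1}^pT^{\alpha_k}(R_k,C_k;W)\tag{1.1.1}$$
up to a correction factor, and asked whether the factor can be dropped.

The theory of Lorentzian polynomials gives log-concavity along root directions, see [H+22] and [B+23]. Recently, Leake and Mohammadi Yekta [LM26] proved log-concavity along every line, and hence (1.1.1) for $p=2$. They leave the general case open.

On a lattice, lines do not suffice. Consider the function on $\mathbb Z^2$ equal to 2 at $(0,0)$, $(1,2)$ and $(2,1)$, to 1 at their centroid $(1,1)$, and to 0 elsewhere. It is log-concave on every line and violates the three-point inequality.

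**(1.2) 0-1 flows and 0-1 tables.** Let $G=(V,E)$ be a finite directed graph without loops, with weights $w_e>0$ on the edges. Parallel edges are allowed. The *excess* of $x\in\mathbb R^E$ at a vertex $v$ is
$$\partial x(v)=\sum_{e:\ \mathrm{head}(e)=v}x_e-\sum_{e:\ \mathrm{tail}(e)=v}x_e .$$

**(1.3) Definition.** For $a\in\mathbb Z^V$, let
$$Z(a)=\sum_{\xi\in\{0,1\}^E:\ \partial\xi=a}\ \prod_{e\in E}w_e^{\xi_e}.$$
If $Z(a)>0$, the *random flow with excess $a$* takes each value $\xi$ in this sum with probability proportional to its weight.

Thus $Z(a)$ counts weighted integer flows when all capacities are 1. It is an instance of $T(R,C;W)$. Indeed, take a row for each vertex and a column with sum 1 for each edge $e$. In that column, put weight $w_e$ at the head of $e$, weight 1 at its tail, and 0 elsewhere.

Given a non-negative matrix $W$, draw an edge of weight $w_{ij}$ from row $i$ to column $j$ whenever $w_{ij}>0$. We call this the *graph of $W$*. For this graph, $Z$ is the weighted number $T_{01}(R,C;W)$ of 0-1 matrices with margins $R$ and $C$.

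**(1.4) The correction factor.** Let $\mathrm{in}(v)$ and $\mathrm{out}(v)$ be the numbers of edges entering and leaving $v$. We define
$$\omega(r)=\frac{r!\,e^r}{r^r},\qquad \Omega(a)=\prod_{v\in V}\omega\Bigl(\min\{\mathrm{out}(v)+a(v),\ \mathrm{in}(v)-a(v)\}\Bigr).$$
Here $\omega(0)=1$, and $\omega(r)\le e\sqrt r$ for $r\ge1$. The capacity method, see [Gu15] and [B+23], gives the analogue of (1.1.1) for $Z$ with the correction factor $\Omega(a)$.

The question is decided on the exponential scale. A counterexample to the exact inequality would produce, by taking disjoint copies, violations exponential in $|E|$. Hence the exact inequality for all networks is equivalent to the inequality with a factor $e^{o(|E|)}$ for all networks. In this paper we obtain such a factor for networks with few short cycles.

## 2. Main results

By a *cycle* we mean a cycle of the underlying undirected graph, so two parallel edges form a cycle. We call $\ell\in\mathbb R^E_{\ge0}$ a *length function* if $\sum_{e\in C}\ell_e\ge1$ for every cycle $C$. Let $\tau(G)$ be the minimum of $\sum_e\ell_e$ over all length functions. If every cycle has at least $g$ edges, then $\tau(G)\le|E|/g$.

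**(2.1) Theorem.** *Suppose that every cycle of $G$ has at least $g\ge2$ edges. Let $a_1,\dots,a_p\in\mathbb Z^V$ satisfy $Z(a_k)>0$, let $\alpha_1,\dots,\alpha_p\ge0$ sum to 1, and suppose that*
$$a=\sum_{k=1}^p\alpha_ka_k$$
*is an integer vector. Then*
$$\min\bigl\{\Omega^{1/g}(a),\ 2^{\tau(G)}\bigr\}\ Z(a)\ \ge\ \prod_{k=1}^pZ^{\alpha_k}(a_k).$$

There is no restriction on the weights, on the degrees, or on $p$. We record some special cases.

**(2.2) Corollary.**

1. *Suppose that the graph of $W$ has girth at least $g$. Let $(R,C)=\sum_k\alpha_k(R_k,C_k)$ be a convex combination in which all margins are non-negative integer vectors. Then*
$$\Bigl(\prod_i\omega(r_i)\prod_j\omega(c_j)\Bigr)^{1/g}\,T_{01}(R,C;W)\ \ge\ \prod_{k=1}^pT_{01}^{\alpha_k}(R_k,C_k;W).$$
2. *If $G$ is arbitrary and has $N_g$ cycles with fewer than $g$ edges, then the inequality of Theorem 2.1 holds with the factor $2^{|E|/g+N_g}$.*
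3. *Consider a sequence of networks in which $N_g=o(|E|)$ for every fixed $g$. Then the inequality holds with a factor $e^{o(|E|)}$, uniformly over all weights and all convex combinations.*

When the excesses are far enough apart, the correction disappears.

**(2.3) Theorem.** *For every $d\ge3$ and $\delta>0$ there is $\gamma>0$ with the following property. In the setting of Theorem 2.1, suppose that every vertex meets at least 3 and at most $d$ edges. Suppose also that the random flow with excess $a$ uses every edge with probability between $\delta$ and $1-\delta$. Then*
$$Z(a)\ \ge\ \exp\Bigl\{\gamma\sum_{k=1}^p\alpha_k\|a_k-a\|_1-\frac{2|V|\ln\omega(d)}g\Bigr\}\ \prod_{k=1}^pZ^{\alpha_k}(a_k).$$
*In particular, the inequality holds with no correction factor provided*
$$\sum_{k=1}^p\alpha_k\|a_k-a\|_1\ \ge\ \frac{2\ln\omega(d)}\gamma\cdot\frac{|V|}g.$$

Both theorems come from an exact inequality for a single vertex.

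**(2.4) The entropy of a vertex.** Let $h(t)=-t\ln t-(1-t)\ln(1-t)$. For $x\in[0,1]^d$, write $|x|=x_1+\dots+x_d$. For an integer $0\le r\le d$, the *slice* $\Delta(r,d)$ consists of the points $x\in[0,1]^d$ with $|x|=r$.

For $x\in\Delta(r,d)$, let $\eta(x)$ be the largest entropy of a random 0-1 vector that has exactly $r$ ones and expectation $x$. We define
$$\Phi(x)=\eta(x)-\frac12\sum_{i=1}^dh(x_i).$$
Thus $\Phi$ is defined on a union of $d+1$ parallel slices of the cube, and $\Phi(\mathbf 1-x)=\Phi(x)$.

**(2.5) Theorem.** *The function $\Phi$ extends to a concave function on $[0,1]^d$. That is, if $x=\sum_k\alpha_kx_k$ is a convex combination of points of the cube and $|x|,|x_1|,\dots,|x_p|$ are integers, then*
$$\Phi(x)\ \ge\ \sum_{k=1}^p\alpha_k\Phi(x_k).$$

Vontobel [Vo13] proved that $\Phi$ is concave on the slice $\Delta(1,d)$, and concavity on any single slice is not hard (Lemma 3.3). The content of Theorem 2.5 is the comparison of different slices.

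The constant $1/2$ cannot be increased, since $\Phi\equiv0$ for $d=2$. The inequality is also asymptotically tight, as $d\to\infty$, at the centers of the slices $r=0,1,2$.

**(2.6) The Bethe approximation.** For $a\in\mathbb Z^V$, let $P(a)=\{x\in[0,1]^E:\ \partial x=a\}$. For a vertex $v$, define the vector $x^v$, indexed by the edges at $v$, by
$$x^v_e=\begin{cases}x_e&\text{if }\mathrm{head}(e)=v,\\ 1-x_e&\text{if }\mathrm{tail}(e)=v.\end{cases}$$
For $x\in P(a)$ we have $|x^v|=\mathrm{out}(v)+a(v)$, which is an integer. Let
$$S(x)=\sum_{v\in V}\Phi(x^v)=\sum_{v\in V}\eta(x^v)-\sum_{e\in E}h(x_e),\qquad \Psi(x)=S(x)+\sum_{e\in E}x_e\ln w_e .$$
The *Bethe approximation* of $Z(a)$ is $B(a)=\max_{x\in P(a)}e^{\Psi(x)}$. Since $x\mapsto x^v$ is affine, Theorem 2.5 gives at once
$$B(a)\ \ge\ \prod_{k=1}^pB^{\alpha_k}(a_k)$$
for every network, whatever its girth.

Our results fall short of a full answer to Barvinok's question in two ways. The capacities must equal 1, and short cycles still cost a correction factor. The following intermediate question is also left open.

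- Does (1.1.1), with unbounded entries, hold up to a subexponential factor when the graph of $W$ has large girth?

The proof of Theorem 2.5 passes from networks to a single vertex. First, an entropy argument shows that $Z(a)\le\Omega^{1/g}(a)B(a)$. For permanents, the optimal bound of this kind is due to Dong and Jain [DJ26]. Next, we build a network of large girth out of many copies of one vertex. Changing the slice at all copies simultaneously is motion along a line, so [LM26] applies. As the girth tends to infinity, we obtain supporting hyperplanes for $\Phi$. These can then be used at each vertex of an arbitrary network separately, which removes the restriction to lines.

Section 3 contains preliminaries and Section 4 contains the proofs.

## 3. Two known inequalities and the entropy of a slice

The first result is the case of a vertex-edge incidence matrix, with bounds 0 and 1, of the coefficientwise theorem in Section 3.1 of [LM26]. Its proof there extends an argument of Csikvári and Imolay [CI20].

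**(3.1) Theorem.** *If $a,a^+,a^-\in\mathbb Z^V$ and $a^++a^-=2a$, then*
$$Z^2(a)-Z(a^+)Z(a^-)$$
*is a polynomial in the weights $w_e$ with non-negative coefficients.*

The second result is due to Straszak and Vishnoi [SV19] and extends Schrijver's permanental inequality [Sc98].

**(3.2) Theorem.** *For all $a\in\mathbb Z^V$ and $x\in P(a)$ we have $Z(a)\ge e^{\Psi(x)}$.*

The theorem of [SV19] concerns a bipartite graph with 0-1 variables on the edges and non-negative factors at the vertices, where the generating polynomial of each factor is real stable. It states that the partition function is at least its Bethe approximation.

To obtain Theorem 3.2, subdivide every edge of $G$. At $v\in V$, place the elementary symmetric polynomial of degree $\mathrm{out}(v)+a(v)$. At the midpoint of $e$, place the linear form $w_ey_{\mathrm{head}}+y_{\mathrm{tail}}$. These polynomials are real stable, the partition function is $Z(a)$, and the Bethe approximation is $B(a)$.

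We now collect the properties of a single slice. The covariance estimate below is the usual one for negatively correlated variables with a constant sum. Part (3) is a form of Gurvits's bound, see [Gu15].

**(3.3) Lemma.**

1. *The function $\Phi$ is concave on $\Delta(r,d)$ and continuous along every segment in it. It is smooth in the relative interior.*
2. *For $d\ge3$ and $\delta>0$ there is $c=c(d,\delta)>0$ such that*
$$\Phi(y)\le\Phi(x)+\langle\nabla\Phi(x),y-x\rangle-c\|y-x\|_2^2$$
*for all $x,y\in\Delta(r,d)$ with $x\in[\delta,1-\delta]^d$. The gradient is taken within the slice.*
3. *For $x\in\Delta(r,d)$ we have*
$$\sum_{i=1}^dh(x_i)-\eta(x)\ \le\ \ln\omega\bigl(\min\{r,d-r\}\bigr).$$

*Proof.* We may assume that $0<r<d$. The function $\eta$ is concave and upper semicontinuous, so it is continuous along segments. Hence it suffices to prove Parts (1) and (3) in the relative interior.

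There we use the standard theory of exponential families, see Chapter 3 of [WJ08]. The function $\eta$ is smooth. For some positive $\lambda_1,\dots,\lambda_d$, the maximizing distribution gives a 0-1 vector $\xi$ with $r$ ones the probability $\prod_i\lambda_i^{\xi_i}/e_r(\lambda)$, where $e_r$ is the elementary symmetric polynomial. Thus
$$\eta(x)=\ln e_r(\lambda)-\sum_ix_i\ln\lambda_i.\tag{3.3.1}$$
Let $K$ be the covariance matrix of this distribution. The second derivative of $\eta$ in a direction $u$ parallel to the slice equals
$$-\max_{z\in\mathbb R^d}\bigl(2\langle z,u\rangle-\langle z,Kz\rangle\bigr).$$

For $i\ne j$, let $e'_s$ denote the elementary symmetric polynomials in the variables other than $\lambda_i$ and $\lambda_j$. By Newton's inequalities,
$$K_{ij}=\frac{\lambda_i\lambda_j\bigl(e'_{r-2}e'_r-(e'_{r-1})^2\bigr)}{e_r^2(\lambda)}<0.$$
The rows of $K$ sum to zero. Therefore, if $D$ is the diagonal matrix with entries $K_{ii}=x_i(1-x_i)$, then
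$$\langle z,(2D-K)z\rangle=\sum_{i<j}|K_{ij}|(z_i+z_j)^2 .$$
Choose $z=\frac12D^{-1}u$. Since $h''(x_i)=-1/K_{ii}$, the second derivative of $\Phi$ in the direction $u$ is at most
$$-\sum_{i<j}|K_{ij}|(z_i+z_j)^2 .$$
This proves Part (1).

For $d\ge3$ and $u\ne0$ the last expression is strictly negative. By compactness, the second derivative is at most $-8c\|u\|_2^2$ on $[\delta/2,1-\delta/2]^d$, for some $c>0$. The first half of the segment from $x$ to $y$ lies in this cube. Hence, at the midpoint, $\Phi$ lies below its tangent at $x$ by at least $c\|y-x\|_2^2$. By concavity the gap at $y$ is no smaller, and Part (2) follows.

For Part (3), write
$$f(s)=\prod_i(1+s\lambda_i)=\sum_j\frac{b_js^j}{j!}.$$
The sequence $b_j$ is log-concave by Newton's inequalities, so there is $s>0$ with $b_js^j\le b_rs^r$ for all $j$. Hence
$$f(rs)\le b_rs^re^r=\omega(r)\,e_r(\lambda)\,(rs)^r .$$
Summing the inequalities $h(x_i)\le\ln(1+rs\lambda_i)-x_i\ln(rs\lambda_i)$ and subtracting (3.3.1), we get the bound $\ln\omega(r)$. Replacing $x$ by $\mathbf 1-x$ gives the bound $\ln\omega(d-r)$. ∎

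## 4. Proofs

We begin with a combinatorial lemma. It is the only place where the lengths of cycles enter. We write $f\ni v$ if $v$ is an end of the edge $f$.

**(4.1) Lemma.** *Let $I_f\ge0$ for $f\in E$ and $J_v$ for $v\in V$ be numbers such that, for every vertex $v$,*
$$J_v\ge\frac12\sum_{f\ni v}I_f\qquad\text{and}\qquad J_v\ge I_f\quad\text{for every }f\ni v.\tag{4.1.1}$$
*Then for every length function $\ell$ and every edge $e$ we have*
$$\sum_vJ_v-\sum_fI_f+\sum_f\ell_fI_f\ \ge\ I_e .$$

*Proof.* Let $\rho(v)$ be $\ell_e/2$ plus the $\ell$-distance from $v$ to the nearer end of $e$. Outside the component of $e$, we let $\rho(v)=\infty$. Take a forest of shortest paths rooted at the two ends of $e$ and add $e$ to it. This gives a spanning tree $\mathcal T$ of the component of $e$.

For $0<s<1/2$, let $U=\{v:\ \rho(v)\le s\}$. We claim that
$$\sum_vJ_v-\sum_fI_f\ \ge\ I_e-\sum_fc_f(s)I_f,\tag{4.1.2}$$
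where the numbers $c_f(s)$ are defined as follows.

- If $U$ is empty, then $c_e=1$ and $c_f=0$ for $f\ne e$.
- If $U$ is non-empty, then $c_f=0$ for the edges of $\mathcal T$ with both ends in $U$. For every other edge, $c_f$ is half the number of its ends in $U$.

If $U$ is empty, (4.1.2) follows by summing the first inequality in (4.1.1). Otherwise $U$ spans a subtree of $\mathcal T$ containing $e$. At $v\notin U$ we use the first inequality in (4.1.1). At $v\in U$ we use the second, with $f$ the edge of $\mathcal T$ leading from $v$ towards $e$, and with $f=e$ at both ends of $e$. The vertices of $U$ then use $e$ twice and every other edge of the subtree once. This gives (4.1.2).

Now choose $s$ uniformly from $(0,1/2)$. It suffices to show that $\mathbf E\,c_f\le\ell_f$ for all $f$. First,
$$\mathbf E\,c_e=\mathbf P(s<\ell_e/2)\le\ell_e.$$
Let $f\ne e$ be an edge of the component of $e$, with ends $u$ and $v$ such that $\rho(u)\le\rho(v)$. Then $\rho(v)-\rho(u)\le\ell_f$. If $f\in\mathcal T$, we get
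$$\mathbf E\,c_f=\tfrac12\mathbf P\bigl(\rho(u)\le s<\rho(v)\bigr)\le\ell_f.$$
If $f\notin\mathcal T$, we have
$$\mathbf E\,c_f=\bigl(\tfrac12-\rho(u)\bigr)_++\bigl(\tfrac12-\rho(v)\bigr)_+ .$$
For $\rho(v)\ge1/2$, this is at most $\rho(v)-\rho(u)\le\ell_f$. For $\rho(v)<1/2$, it equals $1-\rho(u)-\rho(v)$. This is again at most $\ell_f$, because $f$ closes a cycle in $\mathcal T$ of length at most $\rho(u)+\rho(v)+\ell_f$.

For edges outside the component of $e$, we have $c_f=0$. ∎

Next we bound $Z$ from above by revealing the edges one at a time. The bookkeeping of mutual information resembles that in the pinning lemma of [Mo08].

**(4.2) Lemma.** *Suppose that every cycle of $G$ has at least $g\ge2$ edges and that $Z(a)>0$. Let $x\in P(a)$ be the expectation of the random flow with excess $a$. Then*
$$\ln Z(a)\ \le\ \Psi(x)+\min\Bigl\{\frac1g\ln\Omega(a),\ \tau(G)\ln2\Bigr\}.$$

*Proof.* Let $\mathbf H$ denote entropy. We claim that every random 0-1 vector $X$ with $\partial X=a$ and $\mathbf EX=x$ satisfies
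$$\mathbf H(X)\le S(x)+\sum_f\ell_fh(x_f)\quad\text{for every length function }\ell,\tag{4.2.1}$$
and
$$g\,\mathbf H(X)\le(g-1)S(x)+\sum_fh(x_f).\tag{4.2.2}$$

We use induction on the number of non-constant coordinates of $X$. If there are none, all terms vanish. Otherwise choose a non-constant coordinate $X_e$, and let $y=\mathbf E(X\mid X_e)$, a random point of $P(a)$. Put
$$I_f=h(x_f)-\mathbf E\,h(y_f),\qquad J_v=\eta(x^v)-\mathbf E\,\eta(y^v).$$
Then $I_f\ge0$ is the mutual information of $X_e$ and $X_f$. Moreover,
$$I_e=\mathbf H(X)-\mathbf H(X\mid X_e),\qquad S(x)-\mathbf E\,S(y)=\sum_vJ_v-\sum_fI_f .$$

The first inequality in (4.1.1) holds by Lemma 3.3(1). To check the second, let $Y$ be a random vector whose conditional distribution, given $X_e$, is the one that attains $\eta(y^v)$. Then $\mathbf EY=x^v$, so for $f\ni v$ we have
$$J_v\ \ge\ \mathbf H(Y)-\mathbf H(Y\mid X_e)\ \ge\ \mathbf H(Y_f)-\mathbf H(Y_f\mid X_e)=I_f .$$
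Hence Lemma 4.1 applies and gives
$$\mathbf H(X)-\mathbf H(X\mid X_e)\ \le\ S(x)-\mathbf E\,S(y)+\sum_f\ell_fI_f.\tag{4.2.3}$$
Adding the induction hypothesis for the conditional distributions of $X$, we obtain (4.2.1).

For (4.2.2), apply (4.2.3) to the length function with $\ell_e=0$ and $\ell_f=1/(g-1)$ for $f\ne e$. Multiplying by $g-1$ and adding $I_e$ to both sides, we get
$$g\bigl(\mathbf H(X)-\mathbf H(X\mid X_e)\bigr)\ \le\ (g-1)\bigl(S(x)-\mathbf E\,S(y)\bigr)+\sum_fI_f .$$
The induction hypothesis now gives (4.2.2).

For the random flow with excess $a$, we have $\ln Z(a)=\mathbf H(X)+\sum_ex_e\ln w_e$, so that
$$\ln Z(a)-\Psi(x)=\mathbf H(X)-S(x).$$
By (4.2.1), this is at most $\tau(G)\ln2$. By (4.2.2) and Lemma 3.3(3), it is also at most
$$\frac1g\Bigl(\sum_fh(x_f)-S(x)\Bigr)=\frac1g\sum_v\Bigl(\sum_{f\ni v}h(x_f)-\eta(x^v)\Bigr)\ \le\ \frac1g\ln\Omega(a).\qquad∎$$

We can now compare different slices.

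**(4.3) Lemma.** *Let $x\in(0,1)^d$, and suppose that $r=|x|$ is an integer. Then there are $\zeta\in\mathbb R^d$ and $\gamma\ge0$ such that*
$$\Phi(y)\ \le\ \Phi(x)+\langle\zeta,y-x\rangle-\gamma\,\bigl||y|-r\bigr|\tag{4.3.1}$$
*for all $y\in[0,1]^d$ for which $|y|$ is an integer. If $d\ge3$ and $x\in[\delta,1-\delta]^d$, one can take $\gamma=c/(10d^3)$, where $c=c(d,\delta)$ is as in Lemma 3.3.*

*Proof.* For $t\in\mathbb R^d$ and $j=0,\dots,d$, let
$$M_j(t)=\max_{y\in\Delta(j,d)}\bigl(\Phi(y)+\langle t,y\rangle\bigr).$$
From now on we fix $t=-\nabla\Phi(x)$ and write $M_j=M_j(t)$. By Lemma 3.3(1), we have $M_r=\Phi(x)+\langle t,x\rangle$.

*Step 1: a test network.* For every $g$ there is a $d$-regular graph of girth at least $g$, see [ES63]. Passing to its bipartite double cover, we may assume that it is bipartite. Let it have $n$ vertices, and hence $nd/2$ edges.

Color the edges properly with the colors $1,\dots,d$, using König's theorem. Direct them from one side to the other, and give the edges of color $i$ the weight $e^{2t_i}$. For a vector $y$ indexed by the edges, let $y_{(v)}\in\mathbb R^d$ list its values on the edges at $v$ in the order of their colors.

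Let $Z_j$ be the total weight of the $j$-regular spanning subgraphs. This is the value of $Z$ at the excess vector equal to $-j$ on one side and $j$ on the other. Let $Z_j(u)$ be the same quantity after the weight of each edge $e$ is multiplied by $e^{u_e}$. Since $\Phi(\mathbf 1-y)=\Phi(y)$, for these weights we have
$$\Psi(y)=\sum_v\Bigl(\Phi(y_{(v)})+\bigl\langle t+\tfrac12u_{(v)},\,y_{(v)}\bigr\rangle\Bigr).$$
For $u=0$, all terms can be made equal to $M_j$ simultaneously, by choosing $y_e$ to depend only on the color of $e$.

Let $\varepsilon=g^{-1}\ln\omega(d)$. The function $\omega$ is increasing, so Theorem 3.2 and Lemma 4.2 give
$$\ln Z_j\ge nM_j\qquad\text{and}\qquad\ln Z_j(u)\le\sum_vM_j\bigl(t+\tfrac12u_{(v)}\bigr)+\varepsilon n.\tag{4.3.2}$$

*Step 2: concavity in $j$.* By Theorem 3.1, we have $Z_j^2\ge Z_{j-1}Z_{j+1}$. Hence (4.3.2) yields
$$2M_j+2\varepsilon\ge M_{j-1}+M_{j+1}\qquad\text{for }0<j<d.$$
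The numbers $M_j$ do not depend on $g$. Letting $g\to\infty$, we conclude that the sequence $M_0,\dots,M_d$ is concave.

Put
$$\Lambda=2M_r-M_{r-1}-M_{r+1}\ge0,\qquad s=\tfrac12(M_{r+1}-M_{r-1}).$$
Then
$$M_j\le M_r+s(j-r)-\frac\Lambda2|j-r|\qquad\text{for all }j.$$
Indeed, equality holds for $|j-r|\le1$, and the other cases follow by concavity. This proves (4.3.1) with $\zeta=s\mathbf 1-t$ and $\gamma=\Lambda/2$.

*Step 3: strictness.* Suppose that $d\ge3$ and $x\in[\delta,1-\delta]^d$. It remains to show that $\Lambda\ge c/(5d^3)$. Lemma 3.3(2) implies that
$$M_r(t+z)\le M_r+\langle z,x\rangle+\frac{\|z\|_2^2}{4c}\qquad\text{for all }z\in\mathbb R^d.$$

In the test network, let $X,X',X^+,X^-$ be independent random flows, corresponding to regular subgraphs of degrees $r,r,r+1,r-1$. Let $\bar x_e=x_i$ for an edge $e$ of color $i$. By (4.3.2) and the last inequality, for every vector $u$ indexed by the edges,
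$$\ln\mathbf E\,e^{\langle u,X-\bar x\rangle}\ \le\ \frac{nd}{16c}\|u\|_\infty^2+\varepsilon n.\tag{4.3.3}$$

Let $b^\pm=\mathbf EX^\pm-\bar x$. The $nd/2$ coordinates of $b^\pm$ sum to $\pm n/2$, so $\|b^\pm\|_2^2\ge n/(2d)$. For $\theta>0$, let $u=\frac\theta2(b^++b^-)$, so that $\|u\|_\infty\le\theta$. For 0-1 vectors $\xi$ and $\xi'$, define
$$Q(\xi,\xi')=\langle u,\xi+\xi'-2\bar x\rangle-\theta\langle\xi-\bar x,\xi'-\bar x\rangle .$$
This depends only on $\xi+\xi'$, because the product of two numbers in $\{0,1\}$ is determined by their sum. Theorem 3.1 compares the pairs of flows with any given sum, and therefore
$$Z_{r+1}Z_{r-1}\,\mathbf E\,e^{Q(X^+,X^-)}\ \le\ Z_r^2\,\mathbf E\,e^{Q(X,X')}.\tag{4.3.4}$$

On the left, Jensen's inequality gives
$$\ln\mathbf E\,e^{Q(X^+,X^-)}\ \ge\ \mathbf E\,Q(X^+,X^-)=\frac\theta2\bigl(\|b^+\|_2^2+\|b^-\|_2^2\bigr)\ \ge\ \frac{\theta n}{2d}.$$
On the right, we write
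$$Q(X,X')=\langle u,X-\bar x\rangle+\bigl\langle u-\theta(X-\bar x),\,X'-\bar x\bigr\rangle.$$
Apply (4.3.3) first to $X'$ with $X$ fixed, and then to $X$. The two vectors have sup-norms at most $2\theta$ and $\theta$, so
$$\ln\mathbf E\,e^{Q(X,X')}\ \le\ \frac{5d\theta^2}{16c}\,n+2\varepsilon n .$$

Substituting these bounds and (4.3.2) into (4.3.4), we get
$$\Lambda+4\varepsilon\ \ge\ \frac\theta{2d}-\frac{5d\theta^2}{16c}.$$
Let $g\to\infty$ and choose $\theta=4c/(5d^2)$. This gives $\Lambda\ge c/(5d^3)$. ∎

*Proof of Theorem 2.5.* If $x\in(0,1)^d$, apply (4.3.1) to $y=x_k$ and average with the weights $\alpha_k$. The linear terms cancel, and the inequality follows.

If $|x|=0$ or $|x|=d$, then $x_k=x$ whenever $\alpha_k>0$, and there is nothing to prove.

In the remaining case, let $x_0$ be the center of the slice containing $x$. For $0<s<1$, the point $(1-s)x+sx_0$ lies in $(0,1)^d$ and in the same slice. Hence
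$$\Phi\bigl((1-s)x+sx_0\bigr)\ \ge\ (1-s)\sum_k\alpha_k\Phi(x_k)+s\,\Phi(x_0).$$
Let $s\to0$ and use the continuity in Lemma 3.3(1). ∎

*Proof of Theorem 2.1.* The ratio $\omega(r+1)/\omega(r)$ equals $e$ for $r=0$ and $e(1+1/r)^{-r}$ for $r\ge1$, so it decreases to 1. Hence the piecewise linear interpolation of $\ln\omega$ is increasing and concave. It follows that
$$\sum_k\alpha_k\ln\Omega(a_k)\le\ln\Omega(a).$$

Let $x_k\in P(a_k)$ be the expectation of the random flow with excess $a_k$. Then $\sum_k\alpha_kx_k\in P(a)$. We use in turn Theorem 3.2, Theorem 2.5 at every vertex, and Lemma 4.2:
$$\begin{aligned}\ln Z(a)&\ \ge\ \Psi\Bigl(\sum_k\alpha_kx_k\Bigr)\ \ge\ \sum_k\alpha_k\Psi(x_k)\\&\ \ge\ \sum_k\alpha_k\ln Z(a_k)-\min\Bigl\{\frac1g\ln\Omega(a),\ \tau(G)\ln2\Bigr\}.\qquad∎\end{aligned}$$

*Proof of Corollary 2.2.* In Part (1) we may assume that the right-hand side is positive, and discard the terms with $\alpha_k=0$. In the graph of $W$, row $i$ has no entering edges and excess $-r_i$, while column $j$ has no leaving edges and excess $c_j$. Since $\omega$ is increasing, $\Omega(a)\le\prod_i\omega(r_i)\prod_j\omega(c_j)$.

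For Part (2), give every edge the length $1/g$, and add 1 to the length of one edge in each cycle with fewer than $g$ edges. This shows that $\tau(G)\le|E|/g+N_g$. Theorem 2.1 with the factor $2^{\tau(G)}$ applies to every network, since every cycle has at least two edges.

Part (3) follows from Part (2) by letting $g$ grow slowly. ∎

*Proof of Theorem 2.3.* Let $\gamma$ be the minimum of $c(d',\delta/2)/(10d'^3)$ over $3\le d'\le d$. Let $x$ and $x_k$ be the expectations of the random flows with excesses $a$ and $a_k$. The point
$$z=\frac12x+\frac12\sum_k\alpha_kx_k$$
lies in $P(a)$, and all its coordinates lie in $[\delta/2,1-\delta/2]$.

At each vertex $v$, apply Lemma 4.3 at the point $z^v$, with $y=x^v$ and with $y=x_k^v$. Note that $|x^v|=|z^v|$ and $|x_k^v|-|z^v|=a_k(v)-a(v)$. Averaging, summing over $v$ and using Theorem 3.2, we obtain
$$\ln Z(a)\ \ge\ \Psi(z)\ \ge\ \frac12\Psi(x)+\frac12\sum_k\alpha_k\Psi(x_k)+\frac\gamma2\sum_k\alpha_k\|a_k-a\|_1 .$$
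By Lemma 4.2,
$$\Psi(x)\ge\ln Z(a)-\frac{|V|\ln\omega(d)}g\qquad\text{and}\qquad\Psi(x_k)\ge\ln Z(a_k)-\frac{|V|\ln\omega(d)}g .$$
Substituting these bounds, subtracting $\frac12\ln Z(a)$ and multiplying by 2 completes the proof. ∎

## References

[Ba07] A. Barvinok, *Brunn–Minkowski inequalities for contingency tables and integer flows*, Adv. Math. **211** (2007), 105–122.

[B+23] P. Brändén, J. Leake, and I. Pak, *Lower bounds for contingency tables via Lorentzian polynomials*, Israel J. Math. **253** (2023), 43–90.

[CI20] P. Csikvári and A. Imolay, *Covers, orientations and factors*, Electron. J. Combin. **27** (2020).

[DJ26] D. Dong and V. Jain, *Optimal girth-dependent bounds for the Bethe approximation of the permanent*, preprint arXiv:2609.02017 (2026).

[ES63] P. Erdős and H. Sachs, *Reguläre Graphen gegebener Taillenweite mit minimaler Knotenzahl*, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe **12** (1963), 251–257.

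[Gu15] L. Gurvits, *Boolean matrices with prescribed row/column sums and stable homogeneous polynomials: combinatorial and algorithmic applications*, Inform. and Comput. **240** (2015), 42–55.

[H+22] J. Huh, J. Matherne, K. Mészáros, and A. St. Dizier, *Logarithmic concavity of Schur and related polynomials*, Trans. Amer. Math. Soc. **375** (2022), 4411–4427.

[LM26] J. Leake and M. Mohammadi Yekta, *Log-concavity and approximate counting for totally unimodular polytopes*, preprint arXiv:2609.39917 (2026).

[Mo08] A. Montanari, *Estimating random variables from random sparse observations*, European Trans. Telecommun. **19** (2008), 385–403.

[Sc98] A. Schrijver, *Counting 1-factors in regular bipartite graphs*, J. Combin. Theory Ser. B **72** (1998), 122–135.

[SV19] D. Straszak and N. K. Vishnoi, *Belief propagation, Bethe approximation and polynomials*, IEEE Trans. Inform. Theory **65** (2019), 4353–4363.

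[Vo13] P. O. Vontobel, *The Bethe permanent of a nonnegative matrix*, IEEE Trans. Inform. Theory **59** (2013), 1866–1901.

[WJ08] M. J. Wainwright and M. I. Jordan, *Graphical models, exponential families, and variational inference*, Found. Trends Mach. Learn. **1** (2008), 1–305.
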